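\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Az}{\mathbb{A}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
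\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Number fields from functional equations]{Constructing number fields from\\ the functional equations of Dirichlet $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Tate's thesis that uses only characters of finite order and does not presuppose a global field. Take an arbitrary system of local fields of total degree $n$ over each place of $\Qz$, almost all unramified, and a map from its ideles to a profinite abelian group with the formal properties of an Artin map. If the resulting $L$-series satisfy Hecke's functional equation, then the local fields are the completions of a number field, and the map obeys the reciprocity law. This characterizes the dynamical systems of class field theory without reference to a field.
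\end{abstract}

\maketitle

\section{Introduction}

Class field theory attaches to a number field $K$ a compact group $\Gab_K$ and a map from the ideles onto it. Cornelissen, Li, Marcolli and Smit \cite{CLMS} study the resulting action $I_K\acts X_K$ of the ideals on a compact monoid. Together with \cite{CdSLMS}, their work shows that this action, or equivalently the family of Dirichlet $L$-series, determines $K$. That is a uniqueness theorem, and the purpose of this paper is to prove the matching existence theorem. We start from local fields that are not assumed to have any global origin, and from a ``reciprocity map'' on their ideles. These suffice to write down $L$-series. We show that the $L$-series satisfy Hecke's functional equation exactly when the data come from a number field. The precise statement is Theorem~\ref{THM}.

\medskip

The motivation is the one put forward in \cite{CLMS}: Kronecker's programme, like anabelian geometry, asks for a description of number fields that does without their defining equations. A complete description should say which objects occur. The results known to us all take a field as given:
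\begin{itemize}
\item Artin and Whaples \cite{AW} start from a field with a product formula, and Iwasawa \cite{Iw} from a ring with a discrete cocompact subfield;
\item converse theorems in the tradition of Hamburger and Weil (\cite{Ham}, \cite{Weil}, \cite{Gur}, and recently \cite{HS}) recognize $L$-series over a prescribed ground field;
\item the Neukirch--Uchida theorem \cite{U} and its abelian counterparts (\cite{CLMS}, \cite{CdSLMS}, \cite{Smit}, \cite{KT}) compare two fields;
\item the absolute reconstructions of Hoshi \cite{Ho} and Zheng \cite{Zh}, the latter answering a question in \cite{CLMS}, require an input that is known to come from a field.
\end{itemize}

The obstacle to producing a field is the unit group. Functional equations amount to a Poisson summation formula, and a discrete set with such a formula tends to be a lattice \cite{Cor}. But characters of finite order only see the \emph{closure} of $K^*$ times a connected archimedean group. Together with $0$, this set is very far from being closed under addition. We therefore reduce modulo ideals $\fm$ for which the units have only $N(\fm)^{o(1)}$ residues. There the summation formula forces many linear relations among the elements of small norm, and a stabilizer argument turns these relations into a number field. Positivity matches its primes with most of the given ones, and Fourier analysis matches the characters. The field depends on $\fm$ at first; we then show that it can be chosen once and for all.

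\medskip

Several ideas are borrowed. Moduli with few unit residues were used by Rohrlich \cite{Ro} in his work on non-vanishing of twists. Subfields arise as stabilizers of subspaces in the linear Kneser theorem \cite{HLX}. The principle that a multiplicative function of small Fourier norm resembles a character appears, for the rational integers, in work of Pandey and Radziwi\l\l\ \cite{PR} (see also \cite{BK}); we prove the version we need directly. The removal of a thin set of primes in Section~\ref{all} is an easy case of strong multiplicity one in the Selberg class \cite{So}.

We leave two questions open. We use the exact value of the root numbers; would their absolute value do? And how far can the unit axiom (R2) below be weakened? In the extreme case only characters pulled back from $\Qz$ remain, and one meets the problem of attaching Galois representations to Maass forms, about which our method says nothing.

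\section{Preliminaries}

An \emph{adele ring of degree $n$} is a restricted product $\Az=\prod'_v A_v$ over the places of $\Qz$, where $A_v$ is a product of finite extensions of $\Qz_v$ of total degree $n$, unramified for almost all $v$. The restriction is with respect to the maximal orders $\cO_p\subset A_p$, and $\hO=\prod_p\cO_p$. A \emph{prime} $\fp$ is a field factor $A_\fp$ of some $A_p$. It has a ring of integers $\cO_\fp$ and a residue field with $N\fp$ elements. An \emph{ideal} is an element of the free abelian monoid $I$ on the primes. We write $|\cdot|$ for the idele norm. Fourier transforms are taken with respect to the standard character $\psi=\psi_\Qz\circ\mathrm{Tr}$ and self-dual measures.

\begin{definition}
A \emph{reciprocity datum} is an adele ring $\Az$ of degree $n$ with a continuous surjective homomorphism $\rec\colon\Az^*\to G$ onto a profinite abelian group, such that
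\begin{enumerate}
\item[(R1)] $\rec$ is trivial on $\Qz^*$;
\item[(R2)] $\rec\colon\hO^*\to G$ has finite cokernel and topologically finitely generated kernel;
\item[(R3)] $\rec$ is injective on $\prod_{p\in S}\cO_p^*$ for every finite set $S$.
\end{enumerate}
\end{definition}

The Artin map $\rec_K\colon\Az_K^*\to\Gab_K$ of a number field is an example. Here (R2) follows from finiteness of the class number and the unit theorem, the kernel being the closure of the totally positive units, and (R3) follows from the Grunwald--Wang theorem \cite[Ch.~X, Thm.~5]{AT}.

We view $\chi\in\widehat G$ as a character of $\Az^*$, with components $\chi_\fp$. Let $\chi(\fp)$ be its value at a uniformizer if $\chi_\fp$ is unramified, and $0$ otherwise, and extend this multiplicatively to $I$. Put
\[L(\chi,s)=\prod_\fp\bigl(1-\chi(\fp)N\fp^{-s}\bigr)^{-1}.\]
With $\Gamma_\Rz(s)=\pi^{-s/2}\Gamma(s/2)$, the completed series $\Lambda(\chi,s)$ has an extra factor $\Gamma_\Rz(s)$ or $\Gamma_\Rz(s+1)$ for each real place, according to the parity of $\chi$, and $\Gamma_\Rz(s)\Gamma_\Rz(s+1)$ for each complex place. Let $\varepsilon(\chi,s)$ be the product of Tate's local $\varepsilon$-factors \cite{Tate}. All these definitions are local.

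As in \cite{CLMS}, let $X$ be the quotient of $G\times\hO$ by the elements $(\rec(u)^{-1},u)$ with $u\in\hO^*$. An ideal, represented by a finite idele $t$, acts by multiplication with $(\rec(t)^{-1},t)$. This is the \emph{dynamical system} $I\acts X$ of the datum.

\section{The main theorem}

\begin{theorem}\label{THM}
For a reciprocity datum $(\Az,\rec)$, the following are equivalent:
\begin{enumerate}
\item[(i)] For every $\chi\in\widehat G$, the function $\Lambda(\chi,s)$ has a meromorphic continuation, bounded at infinity in vertical strips, with
\[\Lambda(\chi,s)=\varepsilon(\chi,s)\Lambda(\chi^{-1},1-s).\]
It is entire for $\chi\neq1$. For $\chi=1$ it has simple poles at $0$ and $1$, and no others.
\item[(ii)] There exist a number field $K$ and a continuous surjective homomorphism $\Psi\colon\Gab_K\to G$ such that, for every $\chi\in\widehat G$, the characters $\chi$ and $\chi\circ\Psi$ have the same Euler factor at every place of $\Qz$ and the same global $\varepsilon$-factor.
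\item[(iii)] There exist a number field $K$ and an isomorphism of topological rings $\Az\cong\Az_K$ under which $\rec$ is trivial on $K^*$, so that it factors through the Artin map.
\end{enumerate}
\end{theorem}

Call a datum satisfying (i) \emph{maximal} if no datum on the same ring with strictly smaller kernel satisfies (i).

\begin{corollary}\label{COR}
Up to isomorphism, the maximal data are exactly the Artin maps of number fields, and their dynamical systems are exactly the systems $I_K\acts X_K$. The dynamical system of any datum satisfying \textup{(i)} is a factor of some $I_K\acts X_K$, along a norm-preserving isomorphism $I_K\cong I$.
\end{corollary}

\begin{remark}
The axioms (R1)--(R3) alone do not produce a field. Let $n\geq2$, let $A_\infty=\Rz^n$, and choose the $A_p$ unramified with arbitrary splitting types. The identity of $G=\hO^*$ extends to a reciprocity datum in uncountably many ways, since (R1) imposes one condition on the uniformizers above each $p$ and one on the signs. By Minkowski's theorem, $\Az$ is not the adele ring of a number field.
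\end{remark}

The implication (iii) $\Rightarrow$ (i) is Tate's thesis. Most of the paper concerns (i) $\Rightarrow$ (ii): Proposition~\ref{field} constructs a field, Propositions~\ref{primes} and~\ref{ray} match primes and characters in a finite range, and Proposition~\ref{i-ii} removes the restriction on the range. Proposition~\ref{ii-iii} gives (ii) $\Rightarrow$ (iii), and the corollary is proved in Section~\ref{max}.

\section{From functional equations to additive relations}\label{add}

We assume (i) until the end of Section~\ref{all}. Let $\Gamma$ be the group of ideles of norm one in the kernel of $\rec$, with a Haar measure. For a Schwartz--Bruhat function $\Phi$ on $\Az$, put $\Theta_\Phi(t)=\int_\Gamma\Phi(t\gamma)\,d\gamma$.

\begin{proposition}\label{poisson}
There is a constant $\kappa>0$ such that, for all $\Phi$ and all $t\in\Az^*$,
\[\kappa\Phi(0)+\Theta_\Phi(t)=|t|^{-1}\bigl(\kappa\widehat\Phi(0)+\Theta_{\widehat\Phi}(t^{-1})\bigr).\]
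Moreover, $\Theta_{|\Phi|}(t)\ll_\Phi|t|^{-1}$.
\end{proposition}

\begin{proof}
The norm and $\rec$ identify $\Az^*/\Gamma$ with $\Rz_{>0}\times G$. The Mellin transform of $\Theta_\Phi$ is Tate's integral $\zeta(\Phi,\chi,s)$. It converges absolutely for $\mathrm{Re}\,s>1$, and by (R2) it vanishes for all but finitely many $\chi$. The translates of $|\Phi|$ by a compact set of ideles have a common Schwartz--Bruhat majorant, so $\Theta_{|\Phi|}(t)\ll|t|^{-2}$.

By the local theory, $\zeta(\Phi,\chi,s)/\Lambda(\chi,s)$ is entire, and (i) gives $\zeta(\Phi,\chi,s)=\zeta(\widehat\Phi,\chi^{-1},1-s)$. For $\chi=1$, the residues at $1$ and $0$ are $\kappa\widehat\Phi(0)$ and $-\kappa\Phi(0)$, with $\kappa>0$ independent of $\Phi$. By Phragm\'en--Lindel\"of, $L(\chi,s)$ grows polynomially in vertical strips, so $\zeta(\Phi,\chi,s)$ decays rapidly. Moving the line of Mellin inversion from $\mathrm{Re}\,s=2$ to $-1$ proves the formula. Applied to a majorant of $|\Phi|$, it gives the last claim for $|t|\leq1$, and the case $|t|\geq1$ was noted above.
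\end{proof}

The usual $3$-$4$-$1$ argument and the Wiener--Ikehara theorem apply to $L(1,s)$. So there are $O(x)$ ideals and $(1+o(1))x/\log x$ primes of norm at most $x$.

The \emph{class group} is the finite group $G/\rec(A_\infty^*\hO^*)$. An ideal has trivial class exactly when it is the ideal of some $\gamma\in\Gamma$; we then call it \emph{principal}, with \emph{generator} $\gamma$. Let $E$ be the group of generators of the unit ideal. Fix a set $\cR$ of ideals representing the classes, with $1\in\cR$, and fix a finite subgroup $H\subset\widehat G$. Let $\Sigma$ be the finite set of rational primes that lie below $\cR$ or at which $\Az$ or $H$ ramifies.

\begin{notation}
Our constructions depend on a parameter $Z\to\infty$, and implied constants may depend on the datum and on $H$. A quantity is \emph{moderate} if it is at most $Z^{O(1)}$, and \emph{small} if it is at most $Z^{o(1)}$. These bounds are uniform in the elements under discussion. For a finite set they refer to its cardinality. For an algebraic integer $b$ they refer to its \emph{size} $\|b\|$, the largest absolute value of a conjugate. We write $\ee(x)=\exp(2\pi ix)$.
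\end{notation}

\begin{lemma}\label{moduli}
There are a squarefree integer $m$ prime to $\Sigma$ and an ideal $\fm$ with $\hO/\fm=\Zz/m$ such that $\log Z=o(\log m)$ and
\[Q:=\lceil 2^{\omega(m)}\,|U|\log m\rceil\]
is small. Here $U$ is the image of $E$ in $(\Zz/m)^*$, and $\omega(m)$ is the number of prime factors of $m$.
\end{lemma}

\begin{proof}
Put $x=\log Z\,(\log\log Z)^{1/2}$. For each $p\leq x$ outside $\Sigma$ that has a prime of degree one above it, choose one such prime, and let $\fm$ be their product. Then $\log m\asymp x$ and $\omega(m)\ll x/\log x$.

By (R2), $U$ has a bounded number of generators, so $\log|U|\ll\log\mathrm{lcm}_{p\leq x}(p-1)$. Primes $l\leq x/\log x$ contribute $O(x/\log x)$ to this logarithm. A larger prime $l$ occurs only if $kl+1\leq x$ is prime for some $k\leq\log x$. By the upper bound sieve there are $O(x/(\phi(k)\log^2x))$ such $l$ for each $k$. Hence $\log|U|\ll x\log\log x/\log x=o(\log Z)$.
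\end{proof}

Everything in this section and the next also holds, with the same $Q$, for any divisor $m'$ of $m$ with $\log m'\gg\log m$.

For moderate $T\geq1$, let $S_T\subset\Zz/m$ be the set of residues of generators of principal ideals of norm at most $T$. Then $S_TS_{T'}\subset S_{TT'}$, and $\gcd(y,m)\leq T$ for $y\in S_T$. By (R1), every integer $k\neq0$ of moderate size lies in $S_{|k|^n}$.

\begin{lemma}\label{posdef}
There is a positive definite function $\varphi_T\geq0$ on $\Zz/m$ with
\[\varphi_T(0)=1,\qquad \varphi_T\geq1/Q\ \text{ on }S_T,\qquad \sum_z\varphi_T(z)\asymp T,\]
supported in $S_{c_1T}\cup\{0\}$ for a constant $c_1$. In particular $|S_T|\gg T$.
\end{lemma}

\begin{proof}
Choose $\Phi_\infty\in C_c^\infty(A_\infty)$ with $\Phi_\infty,\widehat\Phi_\infty\geq0$, and with $\Phi_\infty\geq1$ where all coordinates have absolute value at most $2$. Put $\Phi_z(x)=\Phi_\infty(T^{-1/n}x_\infty)1_{z+\fm}(x_f)$ and $\varphi(z)=\kappa\Phi_z(0)+\Theta_{\Phi_z}(1)$. The claim about the support is clear.

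We have $\widehat\Phi_z(x)=\psi(zx_f)\widehat\Phi_0(x)$ and $\widehat\Phi_0\geq0$, so Proposition~\ref{poisson} shows that $\varphi$ is positive definite. It also gives $1\ll\varphi(0)\ll1+T/m$ and $\sum_z\varphi(z)\asymp T$.

Let $\gamma$ generate an ideal of norm at most $T$. The group $\Gamma$ has the open subgroup $E_\infty\times E_f$, where $E_\infty$ is the connected group of norm one in $A_\infty^*$ and $E_f=\ker(\rec|\hO^*)$. Using $E_\infty$, we may assume that all archimedean coordinates of $\gamma$ have the same absolute value. Integrating over $\gamma$ times a fixed neighbourhood of $1$ in $E_\infty$ times $\ker(E_f\to U)$ gives $\varphi(\gamma\bmod\fm)\gg1/|U|$. Take $\varphi_T=\varphi/\varphi(0)$.
\end{proof}

Call $z_1,\dots,z_d\in\Zz/m$ \emph{$M$-dependent} if $\sum a_iz_i=0$ for integers $|a_i|\leq M$, not all zero. The \emph{$M$-span} of $g_1,\dots,g_r$ is the set of $z$ with $a_0z=\sum a_ig_i$ for integers $|a_i|\leq M$ and $a_0\neq0$.

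\begin{lemma}\label{relations}
Fix $d>n$. Let $T$ and the integer $M$ be moderate, with $M^{d-n}\geq Q^{d+2}T$. Then every $W\subset S_T$ has a subset $V$ with $|V|<Q^{d+1}$ such that $W$ is covered by the $M$-spans of $(d-1)$-tuples from $V$.
\end{lemma}

\begin{proof}
Let $V\subset W$ be maximal among sets having no $M$-dependent subset with at most $d$ elements. It has the covering property, and we must bound $|V|$. Write $\varphi_{M^nT}(z)=\mathbb E\,\xi(z)$ for a random additive character $\xi$, and put $f(y)=|M^{-1}\sum_{k=1}^M\xi(ky)|^2\leq1$. By Lemma~\ref{posdef}, $\mathbb Ef(y)\geq1/Q$ for $y\in S_T$. By H\"older's inequality, the average of $\mathbb E\prod_if(y_i)$ over $(y_i)\in V^d$ is at least $Q^{-d}$.

If the $y_i$ are distinct, then so are the sums $\sum k_iy_i$ with $1\leq k_i\leq M$, and therefore
\[\mathbb E\prod_if(y_i)\leq M^{-d}\sum_z\varphi_{M^nT}(z)\leq Q^{-d-1}.\]
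Tuples with a repetition contribute at most $d^2/|V|$ to the average. Hence $|V|<Q^{d+1}$.
\end{proof}

\begin{lemma}\label{diff}
Every non-empty $W\subset S_T$ contains an element $y'$ such that $y-y'\in S_{c_1T}\cup\{0\}$ for at least $|W|/Q^2$ elements $y\in W$.
\end{lemma}

\begin{proof}
By positive definiteness, $\varphi_T\leq1$ and $\sum_{y,y'\in W}\varphi_T(y-y')\geq\bigl(\sum_{y\in W}\varphi_T(y)\bigr)^2\geq|W|^2/Q^2$.
\end{proof}

The \emph{ray class group} $C$ is the quotient of $G$ by the images of $A_\infty^*$ and of the units congruent to $1$ modulo $\fm$. An ideal $\fa$ prime to $\fm$ has a class $[\fa]\in C$. For $z\in(\Zz/m)^*$, let $[z]$ be the class of the inverse of a lift of $z$ to $\hO^*$. Then $[\fa]=[z]$ exactly when $\fa$ has a generator with residue $z$, and $z\mapsto[z]$ has kernel $U$.

Fix a smooth function $w\geq0$, compactly supported in $(0,2)$ and equal to $1$ on $[1,3/2]$. The \emph{Fourier norm} of a finite linear combination of characters is the sum of the absolute values of its coefficients.

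\begin{lemma}\label{wiener}
For $\eta\in H$, $c\in C$ and moderate $T\geq1$, the function
\[z\longmapsto\sum_{[\fa]=c[z]}\eta(\fa)\,w(N\fa/T),\]
extended by zero from $(\Zz/m)^*$ to $\Zz/m$, has Fourier norm $O(2^{\omega(m)}|U|)$, hence at most $Q$. Each ray class contains at most $Q$ ideals of norm at most $T$.
\end{lemma}

\begin{proof}
Choose $W\in C_c^\infty(A_\infty^*)$, depending only on the absolute values of the coordinates, with $\int_EW(x\gamma_\infty)\,d\gamma=w(|x|)$. Let $\Phi$ have the components $\eta_\infty^{-1}W$ at infinity, $\eta_\fp^{-1}1_{\cO_\fp^*}$ where $\eta$ ramifies, and $1_{\cO_\fp}$ elsewhere. Put $\Phi_z=\Phi\cdot1_{z+\fm}$, and take an idele $t$ of class $c$ and norm $1/T$.

Let $z$ be invertible. The $\gamma\in\Gamma$ for which $t\gamma$ has ideal $\fa$ and residue $z$ form a coset of $\ker(E\to U)$ if $[\fa]=c[z]$, and there are none otherwise. So the sum in the lemma equals $\eta(t)|U|\Theta_{\Phi_z}(t)$.

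Let $\varpi$ be a product of uniformizers at the primes dividing $\fm$. As a function of $z$, $\widehat\Phi_z(x)$ is $m^{-1}\widehat\Phi(\varpi x)$ times an additive character. By Proposition~\ref{poisson}, $z\mapsto\Theta_{\Phi_z}(t)$ has Fourier norm at most
\[\frac Tm\Bigl(\kappa|\widehat\Phi(0)|+\Theta_{|\widehat\Phi|}(\varpi/t)\Bigr)\ll\frac Tm\Bigl(1+\frac mT\Bigr)\ll1.\]
The Fourier norm is submultiplicative, and that of the indicator of $(\Zz/m)^*$ is at most $2^{\omega(m)}$. This proves the first claim. For the second, take $\eta=1$ and sum over $O(\log Z)=o(\log m)$ ranges of norms.
\end{proof}

\section{From additive relations to a number field}

\begin{proposition}\label{field}
Let $T$ be moderate, with $Q=T^{o(1)}$. There are a number field $B$ of degree at most $n$ and discriminant $T^{O(1)}$, a divisor $m'$ of $m$ with $\log m'\gg\log m$, a ring homomorphism $\pi\colon\cO_B\to\Zz/m'$, and a partition of $S_T$ into $Q^{O(1)}$ parts, with the following property. Any $y,y'$ in the same part satisfy
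\[ay\equiv\pi(b)y'\pmod{m'}\]
for some integer $a>0$ and some $b\in\cO_B$ with $a,\|b\|\leq T^{O(1)}$.
\end{proposition}

\begin{proof}
All exponents $O(1)$ in this proof depend only on $n$. By Cramer's rule, any $r+1$ elements of the $D$-span of an $r$-tuple are $D^{O(1)}$-dependent, for $r\leq n$ and $D\geq2$.

\emph{A set in general position.} Put $N_n=Q^{n(n+2)}$ and $D_n=\lceil T^{2^n+1}\rceil$. Define $N_{r-1}=(rN_r^2)^r$ and $D_{r-1}=D_r^{c_2}$, where $c_2$ is large in terms of $n$. Consider the statement
\begin{enumerate}
\item[$(P_r)$] $S_{T^{2^r}}$ is covered by at most $N_r$ sets, each the $D_r$-span of an $r$-tuple.
\end{enumerate}
Lemma~\ref{relations} with $d=n+1$ gives $(P_n)$, while $(P_0)$ fails because $1$ has additive order $m$. Choose $r$ such that $(P_r)$ holds and $(P_{r-1})$ fails.

Take a maximal subset of $S_{T^{2^{r-1}}}$ having no $D_{r-1}$-dependent subset with at most $r$ elements. It has at least $rN_r^2$ elements. For $r\geq2$ this is because $(P_{r-1})$ fails, and for $r=1$ the subset is all of $S_T$. By $(P_r)$, it contains a set $V$ of $rN_r$ elements in a single $D_r$-span of an $r$-tuple. Fix a column vector $v$ of $r$ distinct elements of $V$.

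\emph{The partition.} For $y\in S_T$ we have $yV\subset S_{T^{2^r}}$. So there is a vector $u$ of $r$ distinct elements of $V$ such that the entries of $yu$ lie in one of the spans from $(P_r)$. Partition $S_T$ according to $u$ and this span. There are $Q^{O(1)}$ parts.

Let $y,y'$ be in the same part, and put $g=\gcd(y',m)\leq T$. A relation among the entries of $y'u$, multiplied by $g$, is a relation among those of $u$. So in a relation of height $D_r^{O(1)}$ between $yu_i,y'u_1,\dots,y'u_r$, the coefficient of $yu_i$ is non-zero. Likewise, non-zero multiples of $u$ and $v$ can be expressed in terms of each other with coefficients $D_r^{O(1)}$. Altogether
\[ayv=y'\mathbf Mv,\]
where $a$ is a positive integer and $\mathbf M$ an integer matrix, both bounded by $D_r^{O(1)}$. Choose $y^*$ with $y^*y'=g$ in $\Zz/m$. Then $v$ is an eigenvector of $g\mathbf M$ with eigenvalue $ayy^*$.

\emph{The field.} The commutator of any two of the matrices $g\mathbf M$ annihilates $v$ and has entries bounded by $D_r^{O(1)}\leq D_{r-1}$, so it is zero. Hence these matrices generate a commutative ring $\Omega\subset M_r(\Zz)$. Taking the eigenvalue on $v$ defines a ring homomorphism $\Omega\to\Zz/m_1$, where $m_1=m/\gcd(v_1,m)$.

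Since $\Qz^r$ is a faithful module over $\Omega\otimes\Qz$, the ring $\Omega$ has at most $r$ minimal primes, and its quotients by them are orders in number fields of degree at most $r$. For each $p\mid m_1$, the kernel of $\Omega\to\Zz/p$ contains a minimal prime. So for some divisor $m'\geq m_1^{1/r}$, the map $\Omega\to\Zz/m'$ factors as a map $\pi$ on one of these orders. Let $B$ be its field of fractions.

The conjugates of the image $b$ of $g\mathbf M$ are complex eigenvalues of $g\mathbf M$, so $\|b\|\leq T^{O(1)}$. Also $\pi(b)y'=agy$ modulo $m'$. Finally, at most $n$ of the elements $b$ generate $B$. So the discriminant of $B$ and the index of the order are $T^{O(1)}$. After removing from $m'$ the primes dividing this index, $\pi$ extends to $\cO_B$.
\end{proof}

\section{From a number field to a bijection of primes}

Apply Proposition~\ref{field} with $T_1=Z^{3n^2}$, and replace $m$ by $m'$. The images of the parts give a covering of $S_{T_1}$ by $Q^{O(1)}$ sets $\cY_i$. We add $\{1\}$ to the covering, and choose base points $y_i\in\cY_i$.

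If $\pi(b)$ vanishes modulo a divisor of $m$, then that divisor divides the norm of $b$. In particular $\pi$ is injective on moderate elements. We will also use the \emph{divisor bound}: a non-zero moderate element of $\cO_B$ has a small number of moderate divisors. Indeed, it has a small number of ideal divisors. Each of them has $(\log Z)^{O(1)}$ moderate generators, since a unit cube in logarithmic space contains $O_n(1)$ units.

\begin{notation}
For $y,y'\in\Zz/m$ with $\gcd(y,m)$ and $\gcd(y',m)$ moderate, write $(y:y')=b/a$ if $ay=\pi(b)y'$ with $a>0$ and $a,\|b\|\leq m^{1/(5n)}$. By the preceding remark on norms, this \emph{ratio} is unique when it exists, and it is non-zero. Call it moderate if $a$ and $b$ can be chosen moderate. Moderate ratios obey the usual rules for sums, products and inverses of fractions, as long as boundedly many are combined.
\end{notation}

We keep track of a small set $\cE$ of rational primes, which will be enlarged a bounded number of times. Initially it consists of $\Sigma$, the primes dividing $m$ or the discriminant of $B$, and the primes at which some existing ratio $(y_iy_j:y_k)$ is not a unit. For $y\in\cY_i$, let $\lambda(y)$ be the fractional ideal of $\cO_B[1/\cE]$ generated by $(y:y_i)$. By the choice of $\cE$, this is independent of $i$, and
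\begin{equation}\label{rules}
\lambda(yy')=\lambda(y)\lambda(y'),\qquad \lambda(y)=(y:y')\lambda(y').
\end{equation}
The first rule holds when $y,y',yy'\in S_{T_1}$, and the second when $y,y'\in S_{T_1}$ have a moderate ratio.

Enlarge $\cE$ so that $\lambda$ is trivial on the residues of all generators of principal products of three elements of $\cR$. There are $O(|U|)$ such residues, and they include $U$. For an ideal $\fa$ of norm at most $Z^{2n^2}$, choose $\fr\in\cR$ with $\fa\fr$ principal and put $\lambda(\fa)=\lambda(y)$, where $y$ is the residue of a generator of $\fa\fr$. By \eqref{rules}, this is well defined and multiplicative in the stated range, and it sends the ideal $(k)$ of a rational integer to $(k)$.

\begin{lemma}\label{integral}
After enlarging $\cE$, all $\lambda(y)$ are integral, and $\lambda(\fp)\neq1$ for every prime $\fp$ above a rational prime $p\leq Z$ outside $\cE$.
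\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and apply Lemma~\ref{relations} to each $\cY_i$, with $M=\lfloor Z^\epsilon\rfloor$ and $d$ large. A relation $a_0y=\sum a_jv_j$ gives $a_0(y:y_i)=\sum a_j(v_j:y_i)$. So there is a set $\cD$ of at most $Z^{2\epsilon}$ moderate positive integers such that every $(y:y_i)$ with $y\in\cY_i$ has a denominator in $\cD$. At most $Z^{3\epsilon}$ primes divide an element of $\cD$. As $\epsilon$ is arbitrary, the set of primes at which some $\lambda(y)$ fails to be integral is small. Add it to $\cE$.

Now suppose that $\lambda(\fp)=1$, where $p\leq Z$ is outside $\cE$ and divides no element of $\cD$. Let $y\in\cY_i$ and $y'\in\cY_j$ be residues of generators of $\fp\fr$ and $(p)\fp^{-1}\fr'$, with $\fr,\fr'\in\cR$. Then $yy'=py''$, where $y''$ is the residue of a generator of $\fr\fr'$. Choose $D,D'\in\cD$ such that $b=D(y:y_i)$ and $b'=D'(y':y_j)$ are integral. We have
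\[bb'=p\beta,\qquad \beta=DD'(y'':y_iy_j).\]
There are at most $Z^{5\epsilon}$ possibilities for $\beta$; fix a moderate denominator for each. Since $b$ is prime to $p$, it divides the corresponding numerator. By the divisor bound, there are at most $Z^{8\epsilon}$ possibilities for $i$ and $(y:y_i)=b/D$.

Write $ay=\pi(b_0)y_i$ with $a,b_0$ moderate, and put $g=\gcd(ap,m)$. There are at most $Q$ choices for $g$. Together with $i$ and $(y:y_i)$, it determines $y$ modulo $m/g$, hence the ray class of $\fp\fr$ for that modulus. By Lemma~\ref{wiener}, there are at most $Z^{9\epsilon}$ such $\fp$. Again $\epsilon$ is arbitrary, so we may add to $\cE$ all $p\leq Z$ for which some $\lambda(\fp)$ is trivial.
\end{proof}

\begin{proposition}\label{primes}
The field $B$ has degree $n$. After enlarging $\cE$, the following hold.
\begin{enumerate}
\item[(a)] Let $p\leq Z$. If $p\in\cE$, then $\lambda$ is trivial on the primes above $p$. Otherwise it maps them bijectively, preserving norms, to the primes of $B$ above $p$.
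\item[(b)] Let $\fa$ be prime to $\fm$ with $N\fa\leq Z$, and let $x\in\cO_B$ be moderate with $\pi(x)$ invertible. Then $x^{-1}\lambda(\fa)$ depends only on $[\fa][\pi(x)]^{-1}\in C$. The same holds for the modulus $m/g$, for any moderate $g\mid m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\leq Z^{2n}$ we have $\lambda((p))=(p)$, so $\lambda(\fp)$ divides $(p)$ whenever $\fp\mid p$. This settles the case $p\in\cE$. Let $p\leq Z$ be outside $\cE$. Each prime $\fP\mid p$ of $B$ divides exactly one $\lambda(\fp)$. Moreover, an ideal of norm at most $Z^{2n}$ whose image is divisible by $\fP$ is itself divisible by $\fp$.

Let $(\fa,\fA)$ be either such a pair $(\fp,\fP)$ or the pair $((p),(p))$. Suppose that $T\leq Z^n$, that $W\subset S_T\cap\cY_i$, and that the ratios $(y:y_i)$ for $y\in W$ are all congruent modulo $\fA$. We claim that
\begin{equation}\label{count}
|W|\leq Q^2(1+QT/N\fa).
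\end{equation}
Indeed, if a difference $z$ of two elements of $W$ lies in $S_{c_1T}$, then $\fA\mid\lambda(z)$ by \eqref{rules}. So $z$ is the residue of a generator of a multiple of $\fa$; for $\fa=(p)$ this uses Lemma~\ref{integral}. There are $O(|U|T/N\fa)$ such $z$, and Lemma~\ref{diff} gives \eqref{count}.

Take $T=Z^n$ and the pair $(\fp,\fP)$. Since $|S_T|\gg T$, we can choose $W$ with $|W|\geq T/(Q^{O(1)}N\fP)$. Hence $N\fp\leq Q^{O(1)}N\fP$. Both norms are powers of $p$. So after adding all primes up to $Q^{O(1)}$ to $\cE$, we have $N\fp\leq N\fP$. Since no $\lambda(\fp)$ is trivial,
\[p^n=\prod_{\fp\mid p}N\fp\leq\prod_{\fp\mid p}N\lambda(\fp)=p^{[B:\Qz]}\leq p^n.\]
Equality holds throughout, which proves (a) and the statement about the degree.

For (b), suppose that $(\fa,x)$ and $(\fa',x')$ give the same class modulo $m/g$. For a suitable $\fr\in\cR$, the ideals $\fa\fr$ and $\fa'\fr$ have generators whose residues satisfy $gy\pi(x')=gy'\pi(x)$ in $\Zz/m$. Thus $(y:y')=x/x'$, and \eqref{rules} applies.
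\end{proof}

From now on $C$ may be the ray class group for a modulus $m/g$ with $g$ moderate. To \emph{lower the modulus} is to replace $g$ by a moderate multiple, and all classes and subgroups by their images.

\begin{lemma}\label{generic}
Let $R$ be small. After enlarging $\cE$ and lowering the modulus, there are a small number $X$, a class $c_0\in C$, a non-empty set $\cV$ of primes not above $\cE$ with norms in $[X,\frac{11}{10}X]$, and small elements $x_\fp\in\cO_B$, such that
\[\lambda(\fp)=(x_\fp),\qquad[\fp]=c_0[\pi(x_\fp)]\qquad(\fp\in\cV),\]
and no proper $\Qz$-subspace of $B$ contains $x_\fp$ for more than $|\cV|/R$ of the $\fp$. In particular, $\cO_B$ has a basis of small elements, and its discriminant is small.
\end{lemma}

\begin{proof}
Choose $X$ small with $QR|\cE|=X^{o(1)}$. There are $X^{1-o(1)}$ primes not above $\cE$ with norms in the given range and with a common ideal class. Let $v_\fp$ be the residue modulo $m$ of a generator of $\fp\fr$. Keeping $X^{1-o(1)}$ of the primes, we may assume that all $v_\fp$ lie in one set $\cY_i$, and also in one part of the partition obtained from Proposition~\ref{field} with $T=O(X)$. Let $m_0$ be the divisor of $m$ from this second application. Fix one of the primes, $\fp_0$, and put $\beta_\fp=(v_\fp:v_{\fp_0})$.

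The second application shows that $v_\fp/v_{\fp_0}$ is a root modulo $m_0$ of a non-zero polynomial $f\in\Zz[t]$ of degree at most $n$ with coefficients $X^{O(1)}$. Write $av_\fp=\pi(b)v_{\fp_0}$ with $a,b$ moderate. The norm of $a^nf(b/a)$ is moderate and divisible by $m_0$, hence zero. So $f(\beta_\fp)=0$, and $\beta_\fp$ has size and denominator $X^{O(1)}$.

Apply Lemma~\ref{relations} to the $v_\fp$, with $d=4n$ and $M=\lfloor X^{1/(2n)}\rfloor$. As in Lemma~\ref{integral}, there is a single integer $D\leq X^{O(1)}$ such that $x_\fp=D\beta_\fp$ is integral for at least $X^{1-1/(2n)-o(1)}$ of the primes. Losing a factor $Q$, we may assume that $g=\gcd(aD,m)$ is the same for all of them. Then $Dv_\fp=\pi(x_\fp)v_{\fp_0}$ modulo $m/g$, which gives $c_0$. Add the primes dividing $D\cdot N\fp_0$ to $\cE$, and discard the $O(\log X)$ primes above them. Now $\lambda(\fp)=(x_\fp)$ by \eqref{rules}. Let $\cV$ be the set of remaining primes.

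Choose $p\notin\cE$ with $p\asymp X^{1/n}$. If some of the $x_\fp$ lie in a proper subspace, then so do the corresponding ratios $(v_\fp:y_i)$, which therefore occupy at most $p^{n-1}$ classes modulo $p$. By \eqref{count} and Lemma~\ref{wiener}, the number of these primes is at most $X^{1-1/n+o(1)}\leq|\cV|/R$.
\end{proof}

\section{From Fourier bounds to ray class characters}

Put $Y=Z^{1/(40n^2)}$ and $M=Y^{5n}$. We identify $\cO_B$ with $\Zz^n$ by a small basis. Then the size of an element and the size of its coordinates agree up to small factors.

\begin{lemma}\label{sieve}
Fix $\delta>0$. Let the integer $q$, the number $\Delta\geq2$ and the set of rational primes $\cE'$ be small. Let $\fB\subset\cO_B$ be an ideal prime to $q$, and let $t\in(B\otimes\Rz)^*$ satisfy $|Nt|\geq Z^\delta N\fB$. Then there is $z\in\fB$ with $z\equiv1\bmod q$ and $\|z/t-1\|\leq1/\Delta$, such that $z\fB^{-1}$ is prime to $\cE'$. The same holds with $\Qz$ in place of $B$.
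\end{lemma}

\begin{proof}
By Minkowski's theorem, $t^{-1}\fB$ has a non-zero vector of size at most $Z^{-\delta/n+o(1)}$. Multiplying it by a small basis of $\cO_B$, we see that $t^{-1}\fB$ has a basis $t^{-1}b_1,\dots,t^{-1}b_n$ satisfying the same bound. So there is $z_0$ such that all $z=z_0+q\sum a_ib_i$ with $0\leq a_i<Z^{\delta/(2n)}$ satisfy the first two conditions.

Coprimality with $p\mid q$ is automatic. For $p\nmid q$, it excludes at most $n$ proper affine subspaces modulo $p$, and leaves a proportion at least $(1-1/p)^n$. Put $P=((1+|\cE'|)\log Z)^{n+2}$, which is small. By the fundamental lemma of the sieve \cite[Ch.~6]{IK}, a proportion $\gg(\log P)^{-n}$ of the $z$ survives the primes $p\leq P$ in $\cE'$. The larger primes in $\cE'$ remove a proportion $O(|\cE'|/P)$, which is less.
\end{proof}

Fix $\eta\in H$. An ideal $\fA\subset\cO_B$ prime to $\cE$ and of norm at most $Z$ has a unique preimage $\lambda^{-1}\fA$ prime to $\cE$. Define
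\[F(\fA)=\eta(\lambda^{-1}\fA),\qquad F(y)=F((y)),\qquad c(y)=[\lambda^{-1}(y)]\,[\pi(y)]^{-1}\in C.\]
The values of $F$ are roots of unity of order dividing $|H|$. By (R1), a positive integer $k$ in this range has $c(k)=1$. It also has $F(k)=1$ if $k\equiv1\bmod q_0$, for a fixed integer $q_0$ depending on $H$.

We say that a statement holds \emph{for $y$ near $Y$} if there are small $q$, $\Delta$ and $\cE'\supset\cE$ such that it holds for all $y\in\cO_B$ prime to $\cE'$ with $y\equiv1\bmod q$ and $\|y/Y-1\|\leq1/\Delta$.

\begin{lemma}\label{key}
Let $J\subset C$ be a small subgroup. After lowering the modulus, there is a small subgroup $J'\subset C$ such that the following hold for $y$ near $Y$: we have $c(y)\in J'$, and if $c(y)\in J$, then $F(y)=1$.
\end{lemma}

\begin{proof}
Put $R=Q|J|$ and apply Lemma~\ref{generic} with $5R$. For $c\in C/J$, $1\leq T\leq Z/2$ and $x\in\cO_B$ with $\|x\|\leq Z$, define
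\[f_{c,T}(x)=\sum_{\substack{[\fa]\in c[\pi(x)]\\ \lambda(\fa)=(x)}}\eta(\fa)\,w(N\fa/T),\]
and let this be zero if $\pi(x)$ is not invertible. By Proposition~\ref{primes}(b), for each of the $|J|$ classes in the coset $c$, the condition $\lambda(\fa)=(x)$ holds either always or never. So by Lemma~\ref{wiener}, $f_{c,T}$ extends to $\cO_B$ as a finite sum
\[\sum_\theta\alpha_\theta\,\ee(\theta(x)),\qquad\theta\in\mathrm{Hom}(\cO_B,\Rz/\Zz)=(\Rz/\Zz)^n,\qquad\sum_\theta|\alpha_\theta|\leq R.\]
If $y$ is prime to $\cE$, then every ideal counted at $xy$ is divisible by $\lambda^{-1}(y)$. Hence, within the stated ranges,
\begin{equation}\label{cov}
f_{c,T|Ny|}(xy)=F(y)\,f_{c/c(y),T}(x).
\end{equation}
From now on $T=M^nX$.

\emph{Step 1: a large Fourier coefficient near a rational point.} Let $k$ run over the rational primes outside $\cE$ with $k\equiv1\bmod q_0$ and $M^n\leq k^n\leq\frac54M^n$, and let $\fp$ run over $\cV$. Any ideal counted at $kx_\fp$ is a multiple of $(k)\fp$, and the proper multiples have norm at least $2T$. So $f_{c_0,T}(kx_\fp)=\eta(\fp)$. The coefficients of $f_{c_0,T}$ therefore satisfy
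\[\sum_\theta\alpha_\theta S(\theta)=1,\qquad S(\theta)=\mathbb E_{k,\fp}\,\overline{\eta(\fp)}\,\ee(k\theta(x_\fp)).\]

Suppose that $|S(\theta)|\geq1/(2R)$. Then the average over $k$ has absolute value at least $1/(4R)$ for a proportion at least $1/(4R)$ of the $\fp$. The corresponding $x_\fp$ span $B$. Recall Vinogradov's estimate \cite[Thm.~13.6]{IK}: if $|\alpha-a/q|\leq q^{-2}$ and $(a,q)=1$, then
\[\sum_{p\leq x}\ee(p\alpha)\log p\ll\bigl(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\bigr)\log^4x.\]
After detecting the congruence modulo $q_0$ by additive characters, it shows that each of these $\theta(x_\fp)$ lies within $Z^{o(1)}/M$ of a fraction with small denominator. Since the $x_\fp$ are small, there is a small $P$ such that every such $\theta$ lies within $P/M$ of a point $\rho\in(\Qz/\Zz)^n$ of order at most $P$.

Fix a smooth function $0\leq\beta\leq1$ on $\Rz^n$, equal to $1$ on $[-1,1]^n$ and supported in $[-2,2]^n$. Inserting the weight $\sum_\rho\beta(M(\theta-\rho)/P)$ into $\sum_\theta\alpha_\theta S(\theta)$ changes that sum by at most $1/2$. So there are a point $\rho$ and an element $x_0=kx_\fp$ for which the linear functional
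\[\ell\Bigl(\sum_\theta\alpha_\theta\,\ee(\theta(\cdot))\Bigr)=\sum_\theta\alpha_\theta\,\beta\bigl(M(\theta-\rho)/P\bigr)\,\ee(\theta(x_0))\]
satisfies $|\ell(f_{c_0,T})|\geq\tau:=1/(2P^{n+1})$. Expanding the weight in a Fourier series gives
\begin{equation}\label{kernel}
\ell(f)=\sum_{x\in\cO_B}b(x)f(x_0+x),\qquad b(x)\ll_j(P/M)^n\bigl(1+P|x|/M\bigr)^{-j}
\end{equation}
for every $j$, where $|x|$ is the size of the coordinates. Put $\sigma(c)=\ell(f_{c,T})$.

\emph{Step 2: the set $\cA=\{c\in C/J:|\sigma(c)|\geq\tau/2\}$ is small.} Let $\nu(c)$ be the number of pairs $(\fa,x)$ with $N\fa\leq2T$, $|x|\leq P'M$ and $[\fa]\in c[\pi(x)]$. For a suitable small $P'$, \eqref{kernel} gives $\nu(c)\geq M^nZ^{-o(1)}$ on $\cA$. By Cauchy--Schwarz, $\sum_c\nu(c)^2\leq(E_1E_2)^{1/2}$, where $E_1$ and $E_2$ count the solutions in these ranges of
\[[\fa_1\fa_2]\equiv[\fa_3\fa_4]\quad\text{and}\quad[\pi(x_1x_2)]\equiv[\pi(x_3x_4)]\pmod J,\]
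respectively. Given $\fa_1,\fa_2$, there are at most $R$ possibilities for $\fa_3\fa_4$, by Lemma~\ref{wiener}. Given $x_1,x_2$, there are at most $|U||J|$ possibilities for $x_3x_4$. The divisor bound now gives $E_1,E_2\leq M^{2n}Z^{o(1)}$, so $\cA$ is small.

\emph{Step 3: dilations.} Let $1/\epsilon$ be small, let $c\in\cA$, and write $f=f_{c,TY^n}=\sum\alpha_\theta\ee(\theta(\cdot))$. We claim that $\ell(f(y\,\cdot))$ is constant up to $O(\epsilon)$ for $y$ near $Y$.

Let $q$ be $q_0$ times the order of $\rho$, and write $\theta y=\theta(y\,\cdot)$. If $\theta$ contributes to $\ell(f(y\,\cdot))$, then $\theta y$ is within $2P/M$ of $\rho$. Hence $\theta$ is within $Z^{o(1)}/(MY)$ of a point $\rho'$ with $\rho'y=\rho$. The order of $\rho'$ divides $q|Ny|\leq Y^{2n}$. Distinct points of order at most $Y^{2n}$ are at distance at least $Y^{-4n}=Y/M$. So at most one such point lies within $1/M$ of a given $\theta$. When it exists we call it $\rho_\theta$; it does not depend on $y$.

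Give a prime $p$ the weight $\sum|\alpha_\theta|$, summed over the $\theta$ for which $p$ divides the order of $\rho_\theta$. The total weight is at most $R\log Z$. So the primes of weight greater than $\epsilon/\log Z$ form a small set, which we include in $\cE'$. For $y$ prime to $\cE'$, the terms for which the order of $\rho_\theta$ is not prime to $Ny$ contribute at most $\epsilon$. For the other contributing terms this order divides $q$. Since $y\equiv1\bmod q$, we then have $\rho_\theta=\rho_\theta y=\rho$. Thus
\[\ell(f(y\,\cdot))=\sum_{\rho_\theta=\rho}\alpha_\theta\,\beta\bigl(M(\theta-\rho)y/P\bigr)\,\ee\bigl(\rho(x_0)+(\theta-\rho)(yx_0)\bigr)+O(\epsilon),\]
where $\theta-\rho$ is regarded as a real linear form. In a non-zero term this form has size at most $Z^{o(1)}/(MY)$, while $|x_0|\leq MZ^{o(1)}$. So the sum varies by at most $Z^{o(1)}/\Delta$ as $y$ varies, with a numerator independent of $\Delta$. A suitable small $\Delta$ proves the claim. As $\cA$ is small, one choice of $\Delta$ and $\cE'$ works for all $c\in\cA$.

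\emph{Step 4: conclusion.} For $|x|\leq M^2$, replacing $TY^n$ by $T|Ny|$ changes $f(xy)$ by $O(R/\Delta)$, because $w$ is smooth and at most $R$ ideals occur. So \eqref{cov} and \eqref{kernel} give $\ell(f(y\,\cdot))=F(y)\sigma(c/c(y))+O(\epsilon)$, after increasing $\Delta$. By Lemma~\ref{sieve}, one of the admissible $y$ is a rational integer, and for it $F(y)=1$ and $c(y)=1$. Step 3 now yields
\begin{equation}\label{eigen}
F(y)\,\sigma(c/c(y))=\sigma(c)+O(\epsilon)\qquad(c\in\cA,\ y\text{ near }Y).
\end{equation}
Some open subinterval of $[\tau/2,\tau]$ of length $\tau/(2|\cA|+2)$ contains none of the numbers $|\sigma(c)|$. Let $\cA'\subset\cA$ consist of the $c$ with $|\sigma(c)|$ above this interval; it contains $c_0$. Take $\epsilon=\tau/(|\cA|\log Z)$. By \eqref{eigen}, $c(y)$ stabilizes $\cA'$. The preimage $J'\subset C$ of the stabilizer has order at most $|\cA||J|$. Finally, if $c(y)\in J$, then \eqref{eigen} with $c=c_0$ gives $F(y)=1+o(1)$, so $F(y)=1$.
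\end{proof}

\begin{proposition}\label{ray}
After enlarging $\cE$, there are a small integer $q$ and a homomorphism $\eta\mapsto\eta'$ from $H$ to the characters of the narrow ray class group of $B$ modulo $q$, such that $\eta(\fp)=\eta'(\lambda(\fp))$ for all primes $\fp$ not above $\cE$ with $N\fp\leq Y^{1/6}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{key} with $J=1$, and then again with $J$ equal to the resulting $J'$. This shows that $F(y)=1$ for $y$ near $Y$. Choose $q,\Delta,\cE'$ that work for all $\eta\in H$, and add $\cE'$ and the primes dividing $q$ to $\cE$.

Let $\fA=(\alpha)$ be prime to $\cE$ and of norm at most $Y^{1/2}$, with $\alpha\equiv1\bmod q$ totally positive. Put $h=|H|$ and choose $t\in(B\otimes\Rz)^*$ with $t^h=Y/\alpha$. Then $|Nt|\geq Y^{1/(2h)}$. By Lemma~\ref{sieve}, there is $z\in\cO_B$ prime to $\cE$ such that $y=\alpha z^h$ satisfies $y\equiv1\bmod q$ and $\|y/Y-1\|\leq1/\Delta$. Hence
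\[1=F(y)=F(\fA)F(z)^h=F(\fA).\]

Every narrow ray class contains an ideal $\fA$ prime to $\cE$ of norm at most $Y^{1/6}$: apply Lemma~\ref{sieve} with $\fB$ in the inverse class and $t=(Y^{1/7}N\fB)^{1/n}$. Define $\eta'$ on this class to be $F(\fA)$. The previous paragraph, applied to products of two or three such ideals, shows that $\eta'$ is well defined and a character. It is clearly multiplicative in $\eta$.
\end{proof}

\section{From a finite range to all primes}\label{all}

\begin{proposition}\label{i-ii}
Condition \textup{(i)} implies condition \textup{(ii)}.
\end{proposition}

\begin{proof}
Carry out the above for $Z_j=2^j$, obtaining fields $B_j$ and characters $\eta'_j$. Fix $\eta\in H$, and let $V_j$ be the Artin representation of $\Qz$ induced from $\eta'_j$. Put $\delta=1/(240n^3)$. By Propositions~\ref{primes} and~\ref{ray}, $L(\eta,s)$ and $L(V_j,s)$ have the same Euler factor at all $p\leq Z_j^\delta$, with $Z_j^{o(1)}$ exceptions.

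The representations $V_j$ and $V_{j+1}$ factor through a Galois extension of $\Qz$ of bounded degree and discriminant $Z_j^{o(1)}$. We use the Linnik form of the Chebotarev theorem (\cite{Weiss}, \cite[\S3]{TZ}). It gives a constant $c$, depending only on the degree, with the following property: in a Galois extension of $\Qz$ of discriminant $D$, every conjugacy class is the Frobenius class of at least $|2D|^{-c}x/\log x$ primes $p\leq x$, provided $x\geq|2D|^c$. So for large $j$, every class is represented by a prime that is exceptional for neither $j$ nor $j+1$. Hence $V_j\cong V_{j+1}$.

Let $K=B_j$ and $\eta'=\eta'_j$, for one $j$ that is large enough for all $\eta\in H$. Then $L(\eta,s)$ and $L(\eta',s)$ have different Euler factors at only $x^{o(1)}$ primes up to $x$. Therefore their quotient $f(s)=\sum a_kk^{-s}$ and its reciprocal are Dirichlet series that converge absolutely for $\mathrm{Re}\,s>0$. Both $L$-series have $n$ gamma factors, so dividing the functional equations gives
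\[f(s)=w_0N_0^{1/2-s}\tan(\pi s/2)^{r}\,\overline{f(1-\bar s)}\]
with $|w_0|=1$, $N_0>0$ and $r\in\Zz$. On the line $s=\frac12+it$, the tangent tends to $i$ as $t\to+\infty$. Two almost periodic functions whose difference tends to zero are equal, so
\[\sum_ka_kk^{-1/2}k^{-it}=w_0i^r\sum_k\bar a_kk^{-1/2}(N_0/k)^{-it}.\]
Comparing frequencies gives $a_k=0$ for $k>N_0$. The same argument applies to $1/f$. A Dirichlet polynomial whose reciprocal is a Dirichlet polynomial is constant, so $f=1$. It follows that $r=0$ and $N_0=w_0=1$. Thus the gamma factors and the $\varepsilon$-factors agree as well.

For each finite $H\subset\widehat G$ we have found a field $K$ and a homomorphism $H\to\widehat{\Gab_K}$ preserving all these factors. Up to isomorphism there are only finitely many possible $K$, since $\varepsilon(1,s)$ fixes the discriminant. There are only finitely many possible images of each $\eta$, since $\varepsilon(\eta,s)$ fixes the norm of the conductor. By compactness, some $K$ admits such a homomorphism on all of $\widehat G$. It is injective, because only the trivial character has a pole. Let $\Psi$ be its dual.
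\end{proof}

\section{From $L$-series to the adele ring}

\begin{proposition}\label{ii-iii}
Condition \textup{(ii)} implies condition \textup{(iii)}.
\end{proposition}

\begin{proof}
Put $\rec'=\Psi\circ\rec_K$.

\emph{Primes.} The uniformizers at $\fp$ map onto a coset of $\rec(\cO_\fp^*)$. Let $\mu_\fp$ be the Haar probability measure on this coset, so that $\chi(\fp)=\int\chi\,d\mu_\fp$. Define $\mu_\fP$ for the primes of $K$ in the same way, using $\rec'$. Fix $p$, and suppose that the primes above $p$ of degree less than $k$ have been matched, with equal norms and measures. Cancelling their Euler factors and comparing coefficients of $p^{-ks}$ gives
\[\sum_{N\fp=p^k}\mu_\fp=\sum_{N\fP=p^k}\mu_\fP.\]
Haar measures on cosets of incommensurable closed subgroups are mutually singular, and by (R3) the groups $\rec(\cO_\fp^*)$ are pairwise incommensurable. So each $\mu_\fp$ is a sum of some of the $\mu_\fP$, and each $\mu_\fP$ occurs in one such sum. By total mass, each sum has one term. By induction we obtain a norm-preserving bijection $\fp\leftrightarrow\fP$ with $\mu_\fp=\mu_\fP$.

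Since $\rec$ is injective on $\cO_\fp^*$, we get continuous surjective homomorphisms $j\colon K_\fP^*\to A_\fp^*$ that preserve valuations and satisfy $\rec\circ j=\rec'$.

\emph{Local constants.} Rescale the local additive characters, at finitely many primes, so that they all have conductor exponent zero. Put
\[\delta_\fp(\chi)=\varepsilon(\chi_\fp,s,\psi_\fp)/\varepsilon(\chi_\fp\circ j,s,\psi_\fP).\]
This equals $1$ if $\chi_\fp$ is unramified. The gamma factors determine the signature and the number of real places where $\chi$ is odd, so the archimedean $\varepsilon$-factors on the two sides agree. Rescaling an additive character by $a$ multiplies an $\varepsilon$-factor by $\chi(a)|a|^{s-1/2}$. By (ii), and by comparison with $\chi=1$, the product $\prod_\fp\delta_\fp$ is therefore independent of $s$ and defines a homomorphism $\widehat G\to\Cz^*$.

Fix $\fp$ and a finite subgroup $H\subset\widehat G$. By (R3), there is $\omega\in\widehat G$ that is unramified at $\fp$ and as highly ramified as we wish at the other primes where $H$ ramifies. Since $j$ is open, $\omega\circ j$ is highly ramified there too. For a local character $\omega_\fq$ there is an element $a$ with $\varepsilon(\chi_\fq\omega_\fq)=\chi_\fq(a)\varepsilon(\omega_\fq)$, valid whenever $\chi_\fq$ is unramified or has conductor exponent at most half that of $\omega_\fq$ \cite[Lemme~4.16]{De}. So for every $\fq\neq\fp$, the map $\chi\mapsto\delta_\fq(\chi\omega)/\delta_\fq(\omega)$ is a homomorphism $H\to\Cz^*$. Hence so is $\chi\mapsto\delta_\fp(\chi\omega)$.

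Independence of $s$ means that $\chi_\fp$ and $\chi_\fp\circ j$ have the same conductor. Consequently $\delta_\fp(\chi\omega)=\delta_\fp(\chi)$. Thus $\delta_\fp$ is a homomorphism on $\widehat G$, and it factors through the surjection $\widehat G\to\widehat{\cO_\fp^*}$. So it is evaluation at a unit. Rescaling $\psi_\fp$ by a unit, we may assume that $\delta_\fp=1$.

\emph{Addition.} Equality of conductors shows that $j$ maps $1+\fP^k$ onto $1+\fp^k$ for all $k\geq1$. These groups have the same index in the respective unit groups, so $j$ is injective.

Consider the multiplicative Fourier coefficients of $\psi_\fP$ and $\psi_\fp\circ j$ on the elements of a given valuation. For an unramified character they depend only on $N\fp$. For a ramified character of conductor exponent $k$ they vanish except at valuation $-k$, where they are the Gauss sums defining the $\varepsilon$-factors. Hence $\psi_\fp\circ j=\psi_\fP$. Put $j(0)=0$. For all $x,y,z\in K_\fP$,
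\[\psi_\fp\bigl(j(z)(j(x)+j(y))\bigr)=\psi_\fP(zx)\psi_\fP(zy)=\psi_\fp\bigl(j(z)j(x+y)\bigr).\]
So $j$ is additive, and it is an isomorphism of topological fields.

\emph{Infinite places.} The gamma factors determine $\sum_v\chi(-1_v)$, summed over the real places, for every $\chi$. So the multisets $\{\rec(-1_v)\}$ and $\{\rec'(-1_v)\}$ coincide. Match the real places accordingly and the complex places arbitrarily. The local isomorphisms combine to an isomorphism $j\colon\Az_K\to\Az$ with $\rec\circ j=\Psi\circ\rec_K$.
\end{proof}

This completes the proof of Theorem~\ref{THM}.

\section{Maximal data and dynamical systems}\label{max}

\begin{proof}[Proof of Corollary~\ref{COR}]
By Theorem~\ref{THM}, a datum satisfying (i) has the form $\Psi\circ\rec_K$ on $\Az_K$. The map $\Psi\times\mathrm{id}$ induces a continuous surjection $X_K\to X$, equivariant for $I_K\cong I$. If the datum is maximal, then $\Psi$ is an isomorphism, because $\rec_K$ satisfies (i).

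It remains to show that every Artin map $\rec_K$ is maximal. Suppose that it factors through a datum satisfying (i). By the theorem, that datum factors in turn through $\rec_{K'}$, for some field $K'$ with $\Az_{K'}\cong\Az_K$. So every Dirichlet character of $K$ is one of $K'$, with the same $L$-series and a conductor of the same norm. By \cite[Thm.~10.1]{CdSLMS}, $K$ has a Dirichlet $L$-series that occurs for no number field not isomorphic to $K$. Hence $K'\cong K$. The two fields then have the same finite number of Dirichlet characters with conductor of any given norm. So the inclusion of character groups is an equality, and the three kernels coincide.
\end{proof}

By \cite{CLMS} and \cite{CdSLMS}, the systems of two number fields are conjugate only if the fields are isomorphic. Combined with Corollary~\ref{COR}, this shows that $K\mapsto(I_K\acts X_K)$ is a bijection from isomorphism classes of number fields to conjugacy classes of dynamical systems of maximal reciprocity data.

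\end{document}
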